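# Shortest lattice vectors and Tits' Center Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Leeb and Ramos-Cuevas that a convex subcomplex of a spherical building of type $F_4$ or $E_6$ is a subbuilding or contains a point fixed by all its automorphisms. The idea is to look at the shortest coweights that point into the interior of the subcomplex. The geometric part of the proof does not depend on the type. The remaining part takes a few lines per type, and for $F_4$ and $E_6$ it uses only the lengths of coweights. The same proof covers the classical types. One more lattice computation gives $E_7$ and $E_8$, and hence the Center Conjecture for all thick spherical buildings.

## 1. Introduction

Let $B$ be a spherical building, not necessarily thick, with its CAT(1) metric $d$. A subset of $B$ is *convex* if it contains the segment between any two of its points at distance $<\pi$. Points at distance $\pi$ are *antipodes*. A *singular sphere* is an intersection of walls in an apartment, or a whole apartment.

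A convex subcomplex $K\subseteq B$ is a *subbuilding* if any two of its points lie in a singular sphere that is contained in $K$ and has dimension $\dim K$. Let $\operatorname{Aut}(K)$ be the group of simplicial isometries of $K$ that change vertex types by a symmetry of the Coxeter diagram of $B$. Every automorphism of $B$ preserving $K$ restricts to an element of $\operatorname{Aut}(K)$, but elements of $\operatorname{Aut}(K)$ need not extend to $B$.

**Theorem A.** *Let $B$ be a spherical building of type $F_4$, $E_6$, $A_n$, $B_n$ or $D_n$, and let $K\subseteq B$ be a convex subcomplex. Then $K$ is a subbuilding, or $\operatorname{Aut}(K)$ fixes a point of $K$.*

This is the main theorem of Leeb and Ramos-Cuevas [LR], in its strongest, intrinsic form. We prove it in Sections 2–4. Section 5 adds the following.

**Theorem B.** *The same holds in types $E_7$ and $E_8$.*

### Previous proofs

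Mühlherr and Tits [MT] proved the Center Conjecture for the classical types. Parker and Tent announced the case $F_4$ (see [PT]), and [LR] proves the cases $F_4$ and $E_6$. Theorem B is due to Ramos-Cuevas [R1]. He also deduces $E_6$ from $E_8$, but notes that the direct proof in [LR] is much shorter.

To our knowledge, [LR] contains the simplest previous complete proofs for $F_4$ and $E_6$. They are separate arguments, based on configurations of vertices in the two geometries. For $E_6$, one passes through four generations of midpoints and constructs larger and larger spheres in their links, using the geometry of buildings of types $D_5$, $D_4$ and $A_3$.

Other proofs need additional hypotheses. They treat:

- convex subsets of dimension at most two (Balser–Lytchak [BL]);
- chamber subcomplexes of classical buildings (Parker–Tent [PT]) or of thick buildings (Mühlherr–Weiss [MW]);
- fixed point subcomplexes in buildings of reductive groups (Bate–Martin–Röhrle [BMR]).

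### What is new

The theorems are known, and the proof is new. It uses no links, no induction and no analysis of configurations in a building.

Suppose $K$ is not a subbuilding. Among all coweights pointing into the interior of $K$, take the shortest. Any two of them, $x$ and $y$, lie in one relatively open convex cone in a single apartment. Minimality then forces $x-y$ to be zero or conjugate to a fundamental coweight. Fundamental coweights are short, so either $\langle x,y\rangle\ge0$ or $|x+y|\le2$. In the second case $K$ contains a round ball of radius $\pi/4$. Either way we obtain an orbit of diameter at most $\pi/2$, and hence a fixed point.

Finding a canonical point by minimizing a norm goes back to Kempf [K] and Rousseau [Ro]. Related constructions are the weighted incenters of [R2] and the weight filtrations of [HKKP]. Lemma 1 is in the spirit of discrete midpoint convexity [M]. The idea of prolonging segments through interior points until antipodes appear is used in [LR]. Lemmas 5 and 6 are known, and we include short proofs. Theorems A and B rely only on the standard facts about root systems and buildings recalled below.

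## 2. Shortest vectors in a root cone

Let $\Phi$ be an irreducible reduced crystallographic root system in a Euclidean space $E$, scaled so that the long roots have squared length $2$. Its coweight lattice is
$$\Lambda=\{v\in E:\langle\alpha,v\rangle\in\mathbb Z\text{ for all }\alpha\in\Phi\}.$$
The fundamental coweights $\omega_i$ form the basis of $\Lambda$ dual to a set of simple roots. Every element of $\Lambda$ is conjugate under the Weyl group to a nonnegative integer combination of the $\omega_i$. By irreducibility, $\langle\omega_i,\omega_j\rangle>0$ for all $i,j$. These facts and the numerical data below can be read from [B, Ch. VI and Plates].

A *root cone* is a set of the form
$$U=\{v\in E:\ \langle\alpha,v\rangle=0\text{ for }\alpha\in\Phi_0,\quad \langle\alpha,v\rangle>0\text{ for }\alpha\in\Psi\},\tag{1}$$
where $\Phi_0,\Psi\subseteq\Phi$ and $\Psi\neq\emptyset$. In particular $0\notin U$.

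**Lemma 1.** *If $x\ne y$ are shortest vectors of $U\cap\Lambda$, then $x-y$ is conjugate to a fundamental coweight.*

*Proof.* Choose the simple roots so that $x-y=\sum n_i\omega_i$ with integers $n_i\ge0$. Suppose $\sum n_i\ge2$. Then $x-y=a+b$, where $a$ and $b$ are nonempty sums of fundamental coweights.

No root takes strictly opposite signs on $a$ and $b$. So for every root $\alpha$, the numbers $\langle\alpha,y+a\rangle$ and $\langle\alpha,y+b\rangle$ lie in the closed interval between $\langle\alpha,y\rangle$ and $\langle\alpha,x\rangle$. Hence $y+a$ and $y+b$ belong to $U\cap\Lambda$. But
$$|y+a|^2+|y+b|^2=|x|^2+|y|^2-2\langle a,b\rangle<|x|^2+|y|^2,$$
which contradicts minimality. ∎

**Proposition 2.** *Let $\Phi$ have type $F_4$, $E_6$, $A_n$ or $B_n$, and let $x,y$ be shortest vectors of $U\cap\Lambda$. If $\langle x,y\rangle<0$, then $|x+y|\le2$.*

*Proof.* Put $N=|x|^2=|y|^2$ and $M=|x-y|^2$. Since $\langle x,y\rangle<0$,
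$$M>2N\qquad\text{and}\qquad |x+y|^2=4N-M<2N.\tag{2}$$
So we are done if $N\le2$. By Lemma 1, $x-y$ is conjugate to a fundamental coweight.

*Type $F_4$.* Here $\Lambda=\{v\in\mathbb Z^4:\sum v_i\text{ is even}\}$, so $N$ is even. The fundamental coweights are $(1,1,0,0)$, $(2,1,1,0)$, $(3,1,1,1)$ and $(2,0,0,0)$, so $M\in\{2,4,6,12\}$. If $N>2$, then (2) forces $N=4$, $M=12$ and $|x+y|^2=4$.

*Type $E_6$.* The fundamental coweights have squared lengths $\frac43,2,\frac{10}3,6,\frac{10}3,\frac43$. So $M\le6$ and $N<3$. Every vector of $\Lambda$ is congruent to $0$ or $\pm\omega_1$ modulo the root lattice, so its squared length lies in $2\mathbb Z$ or in $\frac43+2\mathbb Z$. Hence $N\le2$.

In the other two types $\langle x,y\rangle<0$ is impossible, because two integers that differ by at most $1$ have nonnegative product.

*Type $A_n$.* Here $|\langle\alpha,x-y\rangle|\le1$ for every root $\alpha$. So $\sum_{\alpha\in\Phi}\langle\alpha,x\rangle\langle\alpha,y\rangle\ge0$, and this sum is a positive multiple of $\langle x,y\rangle$.

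*Type $B_n$.* Here $\Lambda=\mathbb Z^n$ and $\omega_i=e_1+\dots+e_i$. So $|x_j-y_j|\le1$ for all $j$, and $\sum x_jy_j\ge0$. ∎

## 3. Convex subcomplexes

In this section the type of $B$ is arbitrary. The building is modelled on the unit sphere $S$ of a Euclidean space $E$, triangulated by a finite reflection group $W$. We use the following standard facts; see [KL, §3] and [BH, II.1.4 and II.2.7].

- Apartments are convex subcomplexes, and any two points lie in an apartment. Each apartment is identified isometrically with $S$ by a chart, and changes of chart are given by elements of $W$. So each point of $B$ determines a $W$-orbit in $S$, called its *type*.
- The building and its convex subcomplexes are complete CAT(1) spaces. In such a space, local geodesics of length $\le\pi$ are geodesics, and closed balls of radius $\pi/2$ are convex. A nonempty subset of a ball of radius $<\pi/2$ has a unique circumcenter.

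If $g\in\operatorname{Aut}(K)$ changes vertex types by a diagram symmetry, then it changes the types of all points by the corresponding isometry of $E$. This holds because an isometry between simplices is determined by its effect on vertices.

Fix a convex subcomplex $K$ of dimension $k\ge1$.

### Inner points

Call an apartment $A$ *full* if $\dim(K\cap A)=k$. For such an $A$, identify $A$ with $S$ by a chart and put
$$C_A=\mathbb R_{\ge0}\cdot(K\cap A),\qquad V_A=\operatorname{span}C_A,\qquad U_A=\text{the interior of }C_A\text{ in }V_A.$$
Then $C_A$ is a convex polyhedral cone of dimension $k+1$. As for any convex cone,
$$U_A+C_A\subseteq U_A.\tag{3}$$
A point of $K$ is *inner* if it lies in $U_A$ for some full apartment $A$.

A point is *generic* if it lies in an open $k$-simplex of $K$. Every apartment $A$ through a generic point $p$ is full, and the open simplex of $p$ is open in $S\cap V_A$. Thus $p\in U_A$, and every segment in $K$ issuing from $p$ begins inside that open simplex.

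The generic points are dense in $K\cap A$ for every full $A$. Any point of $K$ shares an apartment with a generic point, so $K$ is the union of its closed $k$-simplices. Also, since $k\ge1$, every open $k$-simplex contains points whose distance from a given point of $B$ is neither $0$ nor $\pi$.

A *cap* is a closed ball in the round sphere $S\cap V_A$, for some full $A$, that has radius $r\in(0,\pi]$ and is contained in $K$. Its points at distance $<r$ from the center are inner. Every inner point is the center of a cap.

**Lemma 3.** *Let $x$ be the center of a cap of radius $r$. Let $p\in K\setminus\{x\}$ and $0<t<r$, with $d(p,x)+t\le\pi$. Then there is an inner point $q$ with $d(x,q)=t$ and $d(p,q)=d(p,x)+t$.*

*Proof.* Choose generic points $x_j$ of the cap converging to $x$, and let $j$ be large. Near $x_j$, the segment $px_j$ runs in the open simplex of $x_j$, hence in the round sphere containing the cap. Prolong it along a great circle of that sphere by the length $t_j=\min\{t,\pi-d(p,x_j)\}$. It ends at a point $q_j$ of the cap.

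The prolonged path is a local geodesic of length $\le\pi$, so $d(p,q_j)=d(p,x_j)+t_j$. We have $t_j\to t$, and the cap is compact. Take for $q$ a limit point of the $q_j$. ∎

**Lemma 4.** *For $x\in K$ the following are equivalent:*

1. *$x$ is inner;*
2. *every segment $px\subseteq K$ of length in $(0,\pi)$ can be prolonged in $K$ beyond $x$;*
3. *every $p\in K$ lies in a full apartment $A$ with $x\in U_A$.*

*Consequently, isometries of $K$ preserve the set of inner points, and any two non-antipodal inner points lie in a common $U_A$.*

*Proof.* Lemma 3 gives 1 ⇒ 2, and 3 ⇒ 1 is trivial.

Assume 2, and let $p\in K$. In a closed $k$-simplex of $K$ containing $p$, choose a generic point $p'$ with $0<d(p',x)<\pi$. Prolong $p'x$ beyond $x$ to a segment $p'q\subseteq K$ of length $<\pi$. An apartment $A$ through $p'$ and $q$ is full and contains $p$ and $x$. Since $p'\in U_A$ and $q\in C_A$, (3) gives $x\in U_A$. This proves 3.

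Condition 2 is invariant under isometries of $K$. Finally, let $x,y$ be inner, with $0<d(x,y)<\pi$. Prolong $xy$ beyond $y$ to a segment $xp\subseteq K$ of length $<\pi$, and choose $A$ as in 3. Then $x\in U_A$, and $y\in U_A$ by (3). ∎

For the next lemma compare [S, §2.2], [KL, Prop. 3.10.3] and [LR].

**Lemma 5.** *If some inner point has an antipode in $K$, then $K$ is a subbuilding.*

*Proof.* If a point of $K$ lies in $U_A$ and has an antipode in $K\cap A$, then $0\in U_A$ by (3). Hence $C_A=V_A$, and $K\cap A$ is a singular $k$-sphere. By condition 3 of Lemma 4, every inner point with an antipode in $K$ therefore lies in a singular $k$-sphere contained in $K$.

By hypothesis one such sphere exists. It is a cap of radius $\pi$ about each of its points, so by Lemma 3 every point of $K$ has an antipode in $K$. Hence every generic point lies in a singular $k$-sphere contained in $K$.

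Now take two $k$-simplices of $K$, and generic points $p,q$ in them with $0<d(p,q)<\pi$. Apply Lemma 3 to such a sphere through $q$. This prolongs $pq$ to an antipode $\hat p\in K$ of $p$. Choose $p'\neq p$ on $pq$ in the open simplex of $p$. An apartment $A$ through $p'$ and $\hat p$ contains $p$ and $q$, and hence both simplices. By the first paragraph, $K\cap A$ is a singular $k$-sphere. ∎

### Two fixed point criteria

The first criterion is a special case of [BL, Prop. 1.2]; see also [LR].

**Lemma 6.** *If a subgroup $G\le\operatorname{Aut}(K)$ has an orbit $O$ of diameter $\le\pi/2$, then $G$ fixes a point of $K$.*

*Proof.* Let $D\subseteq K$ be the smallest convex set containing $O$. The closed $\pi/2$-ball about any point of $O$ contains $O$, hence $D$. So the closed $\pi/2$-ball about any point of $D$ contains $O$, hence $D$. Thus $\operatorname{diam}D\le\pi/2$.

Choose an open simplex $\sigma$ of maximal dimension among those meeting $D$, and a point $p$ in the relative interior of the convex set $D\cap\sigma$. Let $o\in O\setminus\{p\}$. On leaving $p$, the segment $po$ runs in an open simplex whose closure contains $\sigma$. By maximality this simplex is $\sigma$. So the segment can be prolonged beyond $p$ inside $D\cap\sigma$, and therefore $d(p,o)<\pi/2$.

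The points of $O$ have only finitely many types, so $d(p,o)$ takes only finitely many values. Hence $O$ lies in a ball of radius $<\pi/2$ about $p$. Its circumcenter in $K$ is fixed by $G$. ∎

**Lemma 7.** *If $K$ is not a subbuilding and contains a cap of radius $\pi/4$, then $\operatorname{Aut}(K)$ fixes a point of $K$.*

*Proof.* Let $x$ be the center of the cap. By Lemma 6 it suffices to show that $d(x,gx)\le\pi/2$ for all $g\in\operatorname{Aut}(K)$. Suppose instead that $d(x,gx)=\pi-2t$ with $t<\pi/4$. By Lemma 5, $t>0$.

Lemma 3, applied to $p=gx$, gives an inner point $q$ with $d(gx,q)=\pi-t$. Then $g^{-1}q$ is an inner point at distance $\pi-t$ from $x$. By Lemma 3 again, it has an antipode in $K$. This contradicts Lemma 5. ∎

## 4. Proof of Theorem A

Suppose $K$ is not a subbuilding; in particular it is nonempty. If $\dim K=0$, then distinct points of $K$ are antipodal, so $K$ is a single point and we are done. Assume $k=\dim K\ge1$.

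**The lattice.** Let $\Phi\subset E$ be the root system of the same type as $B$, with one exception: for $D_4$ use $F_4$, and for $D_n$ with $n\geq5$ use $B_n$. In these cases the long roots of $\Phi$ form the system $D_n$. Thus every wall of $S$ is orthogonal to a root of $\Phi$.

The lattice $\Lambda$ is $W$-invariant. It is also invariant under the diagram symmetries of $B$, unless $B$ has type $F_4$ or $B_2$. For $D_4$ this holds because $\Lambda$ is the root lattice of $D_4$. For $D_n$ with $n\ge5$, we have $\Lambda=\mathbb Z^n$, and the diagram symmetry changes the sign of one coordinate.

If $B$ has type $F_4$ or $B_2$, let $G$ be the type-preserving subgroup of $\operatorname{Aut}(K)$. Otherwise let $G=\operatorname{Aut}(K)$. We first show that $G$ fixes a point.

**Each $U_A$ is a root cone.** The span of any simplex of $S$ is an intersection of root hyperplanes. The space $V_A$ is spanned by a $k$-simplex, and the span of each facet of $C_A$ is spanned by a $(k-1)$-simplex. So $U_A$ has the form (1). Moreover $\Psi\ne\emptyset$, because $C_A\ne V_A$ by Lemma 5. In particular, $U_A$ is a nonempty open cone in a rational subspace, so it meets $\Lambda$.

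**Minimizing.** For $p\in K$, let $h(p)$ be the least $\lambda>0$ such that $\lambda p\in\Lambda$ in a chart, with $h(p)=\infty$ if there is none. This does not depend on the chart, and $h$ is $G$-invariant. The finite values of $h$ are lengths of lattice vectors. So $h$ attains a finite minimum $h_0$ on the set of inner points, say at $p$.

If the orbit $Gp$ has diameter $\le\pi/2$, then $G$ fixes a point by Lemma 6.

Otherwise $d(p,gp)>\pi/2$ for some $g\in G$. By Lemmas 4 and 5, the points $p$ and $gp$ lie in a common cone $U_A$, which we write in the form (1). Put
$$x=h_0\,p,\qquad y=h_0\,(gp).$$
Every unit vector of $U_A$ is an inner point, so $x$ and $y$ are shortest vectors of $U_A\cap\Lambda$. Also $\langle x,y\rangle<0$. By Proposition 2, the vector $s=x+y\in U_A$ has length at most $2$.

For $\alpha\in\Psi$, the numbers $\langle\alpha,x\rangle$ and $\langle\alpha,y\rangle$ are positive integers. Therefore
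$$\cos\angle(\alpha,s)=\frac{\langle\alpha,s\rangle}{|\alpha|\,|s|}\ge\frac{2}{\sqrt2\cdot2}=\cos\frac\pi4.$$
Every unit vector of $V_A$ within angle $\pi/4$ of $s$ is thus within angle $\pi/2$ of each $\alpha\in\Psi$, and so lies in $C_A$. Hence $K$ contains a cap of radius $\pi/4$, and Lemma 7 gives a fixed point.

**Dualities.** It remains to treat the case $G\neq\operatorname{Aut}(K)$, which we do as in [LR]. Here $B$ has type $F_4$ or $B_2$, and $G$ has index $2$. Since $G$ preserves types and fixes a point, it fixes a vertex $v\in K$. The $\operatorname{Aut}(K)$-orbit of $v$ is $\{v,gv\}$, for any $g\notin G$.

The nontrivial diagram symmetry moves every node, so $v$ and $gv$ have different types. Since $-1\in W$, they are not antipodal. Their midpoint lies in $K$ and is fixed by $\operatorname{Aut}(K)$. ∎

## 5. The types $E_7$ and $E_8$

**Proposition 8.** *Proposition 2 also holds for $\Phi$ of type $E_8$.*

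*Proof.* The lattice $\Lambda$ consists of the vectors of $\mathbb Z^8\cup(\mathbb Z+\frac12)^8$ with even coordinate sum. All squared lengths in $\Lambda$ are even. Roots $\alpha\neq\pm\beta$ satisfy $|\langle\alpha,\beta\rangle|\le1$. In the numbering of [B], the squared lengths of $\omega_1,\dots,\omega_8$ are
$$4,\ 8,\ 14,\ 30,\ 20,\ 12,\ 6,\ 2.$$

Keep the notation $N,M$ and put $s=x+y$. Then $s\in U\cap\Lambda$, and $\langle\alpha,s\rangle\ge2$ for all $\alpha\in\Psi$. Minimality gives $4N-M=|s|^2\ge N$. With (2) we get $2N<M\le3N$. By Lemma 1, the pair $(M,N)$ is therefore one of
$$(6,2),\quad(12,4),\quad(14,6),\quad(20,8),\quad(30,10),\quad(30,12),\quad(30,14).$$
In the first two cases $|s|^2\le4$, as required. We exclude the others by finding a vector of $U\cap\Lambda$ shorter than $x$.

*The cases $M=14$ and $M=30$.* Here $N\ge6$ and $|s|^2\equiv2\pmod 8$. The vectors $2\omega_1-\omega_3$ and $2\omega_2-\omega_4$ are simple roots. So $x-y$, and hence $s$, is congruent modulo $2\Lambda$ to a root $\gamma$. Choose the sign of $\gamma$ so that $\langle s,\gamma\rangle\ge0$, and put
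$$z=\tfrac12(s+\gamma)\in\Lambda.$$
The number $4|z|^2=|s|^2+2+2\langle s,\gamma\rangle$ is divisible by $8$, so in fact $\langle s,\gamma\rangle>0$.

If $\alpha\in\Phi_0$, then $\alpha\ne\pm\gamma$. So the integer $\langle\alpha,z\rangle=\frac12\langle\alpha,\gamma\rangle$ is $0$. If $\alpha\in\Psi$, then $\alpha\ne-\gamma$, so $\langle\alpha,z\rangle\ge\frac12(2-1)>0$. Thus $z\in U$. But (2) and $N\ge6$ give
$$|z|<\tfrac12\bigl(\sqrt{2N}+\sqrt2\bigr)<\sqrt N.$$

*The case $(M,N)=(20,8)$.* Let $w=(2,2,2,2,2,0,0,0)$. The roots orthogonal to $w$ are the $e_i-e_j$ with $i,j\le5$ and the $\pm e_i\pm e_j$ with $i,j\ge6$, where $i\ne j$. They span a hyperplane, so $w$ is conjugate to an integer multiple of a fundamental coweight. As $|w|^2=20$, it is conjugate to $\omega_5$. We may therefore assume $x-y=w$.

Put $m=s/2$, so that $x=m+w/2$ and $y=m-w/2$. Then $|m|^2=3$ and $m\perp w$. The first five coordinates of $m$ sum to $0$, so they cannot all lie in $\mathbb Z+\frac12$. Hence $m\in\mathbb Z^8$, and exactly three of its coordinates are nonzero. There are two possibilities.

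- $m=(0,0,0,0,0,\pm1,\pm1,\pm1)$. Then $x/2$ and $y/2$ lie in $(\mathbb Z+\frac12)^8$, and their coordinate sums are integers differing by $5$. So one of them lies in $U\cap\Lambda$, and it is shorter than $x$.

- $m=\delta\pm e_l$, where $\delta=e_i-e_j$ and $i,j\le5<l$. Put $z=s-\delta=\delta\pm2e_l\in\Lambda$. A root in $\Phi_0$ is orthogonal to $w$ and $m$. By the list above it is then orthogonal to $\delta$, and hence to $z$. A root $\alpha\in\Psi$ other than $\delta$ satisfies $\langle\alpha,z\rangle\ge2-1>0$, and $\langle\delta,z\rangle=2$. So $z\in U$, and $|z|^2=6<N$. ∎

**Proof of Theorem B.** The diagrams $E_7$ and $E_8$ have no nontrivial symmetries. For $E_8$, repeat Section 4 with Proposition 8 in place of Proposition 2.

For $E_7$, keep the root system $\Phi$ and lattice $\Lambda$ of $E_8$. Realize the Coxeter complex of $E_7$ in the hyperplane orthogonal to a root $\theta\in\Phi$. Its Weyl group preserves $\Lambda$, and each $U_A$ is a root cone for $\Phi$ with $\theta\in\Phi_0$. So Section 4 applies again. ∎

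The usual reductions now give the full Center Conjecture for thick buildings, first completed in [R1].

**Corollary.** *The conclusion of Theorem A holds for every thick spherical building.*

*Proof.* Suppose $K$ is not a subbuilding. The case $\dim K=0$ was treated in Section 4. If $\dim K=1$, then either $K$ has diameter $\le\pi/2$, or it contains a segment of length $\pi/2$, which is a cap of radius $\pi/4$. So Lemma 6 or Lemma 7 applies. This covers rank at most two. There are no thick buildings of type $H_3$ or $H_4$ [T], so Theorems A and B cover the other irreducible cases.

If $B$ is reducible, then by convexity $K$ is the join of its intersections $K_i$ with the irreducible factors. Some nonempty $K_i$ is not a subbuilding, so its stabilizer in $\operatorname{Aut}(K)$ fixes a point $p\in K_i$. The $\operatorname{Aut}(K)$-orbit of $p$ has at most one point in each factor. It therefore has diameter $\le\pi/2$, and Lemma 6 applies. ∎
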